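\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title{Concave profiles of volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write a positive number at every lattice point of a large simplex. When are these, up to a limit, the intersection numbers of nef divisors on a projective variety? On a segment the answer is log-concavity, but on a triangle even the Lorentzian property is not enough. We show that the numbers $\exp(T\varphi(\alpha/N))$, for $|\alpha|=N$, arise in this way in any number of variables and over any field, provided that $\varphi$ is smooth with negative definite Hessian, $N$ is large, and $T\leq\epsilon N$. The linear bound on $T$ is optimal, although the Lorentzian property persists until $T$ has order $N^2$. In particular, concavity is the only constraint on the coefficients of volume polynomials at every subexponential scale. Our main tool is a new family of linear operators preserving volume polynomials.
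\end{abstract}
\maketitle

\section{Introduction}

For an integer $n\geq 2$, let $\Delta=\{s\in\RR^n_{\geq0}:s_1+\dots+s_n=1\}$. For $\alpha\in\ZZ^n_{\geq0}$, write $|\alpha|=\sum_i\alpha_i$ and $x^{[\alpha]}=x^\alpha/\alpha!$. A \emph{volume polynomial} of degree $N$ over a field is a limit of positive multiples of polynomials
\[
\sum_{|\alpha|=N}(D_1^{\alpha_1}\dotsb D_n^{\alpha_n})\,x^{[\alpha]},
\]
where $D_1,\dots,D_n$ are nef divisors on an $N$-dimensional projective variety over that field \cite{GHMSW25}. Given a function $\varphi\colon\Delta\to\RR$ and a real number $T\geq0$, consider the polynomial with ``profile'' $\varphi$:
\[
f_{\varphi,N,T}:=\sum_{|\alpha|=N}\exp\big(T\varphi(\alpha/N)\big)\,x^{[\alpha]}.
\]
We call $\varphi$ \emph{strongly concave} if its Hessian is negative definite at every point of the closed simplex $\Delta$.

\begin{thm}\label{thm:main}
Let $\varphi\in C^{4n+1}(\Delta)$ be strongly concave. There are $\epsilon>0$ and $N_0$ such that $f_{\varphi,N,T}$ is a volume polynomial over any field whenever
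\[
N\geq N_0\qquad\text{and}\qquad 0\leq T\leq\epsilon N.
\]
The constants depend only on $n$, an upper bound for the $C^{4n+1}$ norm of $\varphi$, and a positive lower bound for the eigenvalues of $-\nabla^2\varphi$.
\end{thm}

The problem of recognizing volume polynomials goes back, for convex bodies, to Heine \cite{Hei38} and Shephard \cite{She60}; we refer to \cite{Huh26} for a survey. Volume polynomials are \emph{Lorentzian} \cite[Theorem~4.6]{BH20}, and the converse holds for $n=2$ \cite{She60}, \cite[Theorem~21]{Huh12} and for $N=2$ \cite[Theorem~1.8]{HHMWW25}. Gurvits \cite{Gur09} conjectured the converse for three convex bodies, but it fails already for ternary cubics \cite[Example~14]{Huh23}. Further necessary conditions were found in \cite{LX17,JL23,HMWX26,Zen26}.

For $n,N\geq3$, the sufficient conditions that we know come from particular geometric constructions and from operators applied to them, as in \cite{GHMSW25,ENQ26}. The result closest in spirit to ours is \cite[Theorem~1.1]{KLM13}, which realizes log-concave functions as volume functions of multigraded linear series. Those series need not come from nef divisors, and no mixed intersection numbers are prescribed there. Theorem~\ref{thm:main} prescribes each of the $\binom{N+n-1}{n-1}$ coefficients, and so is an analogue of Shephard's theorem in any number of variables. Its range cannot be enlarged beyond the value of $\epsilon$, and this limitation is invisible to the Lorentzian property.

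\begin{prop}\label{prop:sharp}
Let $\varphi\in C^3(\Delta)$ be strongly concave. There are $\epsilon,b,C>0$ such that the following hold for all large $N$.
\begin{enumerate}[label=(\roman*)]
\item The polynomial $f_{\varphi,N,T}$ is Lorentzian for $0\leq T\leq\epsilon N^2$.
\item Suppose that $\nabla^2\varphi(s)(\be_j-\be_i,\be_k-\be_i)>0$ for some $s\in\Delta$ and distinct $i,j,k$. Then every volume polynomial $\sum_{|\alpha|=N}c_\alpha x^{[\alpha]}$ satisfies
\[
\max_\alpha\big|\log c_\alpha-T\varphi(\alpha/N)\big|\geq bT-CN\quad\text{for all $T\geq0$}.
\]
In particular, $f_{\varphi,N,T}$ is not a volume polynomial once $T>CN/b$.
\end{enumerate}
\end{prop}

Theorem~\ref{thm:main} also gives an asymptotic solution of the realization problem at every scale below the exponential one.

\begin{cor}\label{cor:limit}
Let $T_N>0$ satisfy $T_N/N\to0$. A continuous function $\varphi\colon\Delta\to\RR$ is concave if and only if there are volume polynomials $\sum_{|\alpha|=N}c_\alpha x^{[\alpha]}$, one for each $N$, with
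\[
\max_{|\alpha|=N}\big|T_N^{-1}\log c_\alpha-\varphi(\alpha/N)\big|\longrightarrow0.
\]
For $n\geq3$, this equivalence fails whenever $T_N/N\not\to0$.
\end{cor}

For $f=\sum_\alpha c_\alpha x^{[\alpha]}$ with positive coefficients, put $f^q=\sum_\alpha c_\alpha^qx^{[\alpha]}$. Eur, Nepal, and Qin \cite[Question~3.3]{ENQ26} ask whether $f^q$ is a volume polynomial for $0\leq q\leq1$ when $f$ is one. Since $(f_{\varphi,N,T})^q=f_{\varphi,N,qT}$, the answer is yes for the polynomials in Theorem~\ref{thm:main}. We make no claim about arbitrary volume polynomials, but the answer is also yes for every strictly Lorentzian polynomial after it is multiplied by a high power of $\ell:=x_1+\dots+x_n$.

\begin{cor}\label{cor:power}
Let $g$ be a strictly Lorentzian polynomial of degree $d\geq2$. There is $\epsilon>0$ such that, for all large $N$ and all $0\leq q\leq\epsilon N$, the polynomial $(\ell^{N-d}g)^q$ is a volume polynomial over any field.
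\end{cor}

\noindent\textbf{Notation.} We write $(a)_j=a(a-1)\dotsb(a-j+1)$ and $(\alpha)_\nu=\prod_i(\alpha_i)_{\nu_i}$, and $\one=(1,\dots,1)$. By the \emph{coefficients} $f_\alpha$ of $f$ we mean those in the basis $x^{[\alpha]}$. For a form $G=\sum_\nu g_\nu x^\nu$ of degree $k$, we have
\begin{equation}\label{eq:bern}
\frac{\ell^{N-k}G}{N!}=\sum_{|\alpha|=N}G^{(N)}(\alpha/N)\,x^{[\alpha]},\qquad\text{where}\quad G^{(N)}(s):=\sum_\nu g_\nu\frac{(Ns)_\nu}{(N)_k}.
\end{equation}
The polynomials $G^{(N)}$ have degree at most $k$ and converge to $G$ as $N\to\infty$.

\begin{proof}[Proof of Corollary~\ref{cor:power} from Theorem~\ref{thm:main}]
The Hessian of $g$ has signature $(1,n-1)$ on the open orthant \cite[Theorem~2.16]{BH20}. Being strictly Lorentzian is an open condition, so we may apply this after a small linear change of variables, and the same holds on all of $\Delta$. By Euler's identity, $\log g$ is then strongly concave on $\Delta$. For large $N$, the functions $\varphi_N=\log g^{(N)}$ therefore satisfy the hypotheses of Theorem~\ref{thm:main} with uniform bounds. By \eqref{eq:bern}, the polynomial $(\ell^{N-d}g)^q$ is a positive multiple of $f_{\varphi_N,N,q}$.
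\end{proof}

We prove Theorem~\ref{thm:main} by increasing $T$ in steps of fixed size. Multiplication by a well-chosen volume polynomial carries out one step approximately, but it averages neighboring coefficients, and its errors would accumulate. We remove the error at each step with the following operators.

\begin{defn}
A \emph{rate} is a nondecreasing concave function $\ZZ_{\geq0}\to\RR$ that vanishes at $0$. The \emph{raising operator} of a tuple of rates $\rho=(\rho_1,\dots,\rho_n)$ is the linear operator on $\RR[x_1,\dots,x_n]$ given by
\[
R_\rho\big(x^{[\alpha]}\big):=\sum_{i=1}^n\rho_i(\alpha_i+1)\,x^{[\alpha+\be_i]}.
\]
\end{defn}

For instance, the rates $\rho_i(a)=a$ give multiplication by $\ell$.

\begin{thm}\label{thm:op}
Let $\rho^0$ be a tuple of rates, and let $\rho$ be a random tuple of rates such that $\rho^0-\rho$ is always a tuple of rates. For every $k\geq1$, the operator $R_{\rho^0}^k-\EE\big[R_\rho^k\big]$ preserves volume polynomials over any field.
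\end{thm}

Volume polynomials are not closed under addition, but the operator in Theorem~\ref{thm:op} depends linearly on the law of $\rho$. This lets us correct all coefficients at once by solving a linear equation. We prove Theorem~\ref{thm:op} in Section~\ref{sec:symbol} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. The remaining statements are proved in Section~\ref{sec:range}. The next example shows the three regimes.

\begin{eg}\label{eg:gauss}
Let $n=3$, let $Q(\alpha)=(\alpha_2-\alpha_3)^2+\frac12(\alpha_1^2+\alpha_2^2+\alpha_3^2)$, and let $N=2m$ be large. Consider
\[
f=\sum_{|\alpha|=N}e^{-tQ(\alpha)/N}x^{[\alpha]}=f_{-Q,N,tN}.
\]
For a small constant $\epsilon$, this is a volume polynomial when $0\leq t\leq\epsilon$, and it is Lorentzian when $0\leq t\leq\epsilon N$. On the other hand,
\[
\frac{f_{(N,0,0)}\,f_{(0,m,m)}}{f_{(m,m,0)}\,f_{(m,0,m)}}=e^{tN/4},
\]
and this ratio is at most $2^N$ for a volume polynomial by \eqref{eq:rkt} below. So $f$ is not a volume polynomial when $t\geq3$.
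\end{eg}

\section{Raising operators and their symbols}\label{sec:symbol}

Passing to an algebraic closure does not change the set of volume polynomials \cite[Proposition~2.10]{GHMSW25}. We fix an algebraically closed field from now on, and use the following facts from \cite[Section~1, Theorem~1.12, Corollary~3.3]{GHMSW25}.

\begin{prop}\label{prop:known}
The polynomial $\vol(x_1P_1+\dots+x_nP_n)$ is a volume polynomial for any convex bodies $P_i$. Volume polynomials are closed under products, nonnegative linear changes of variables, partial derivatives, and taking the multi-affine part. A homogeneous linear operator $\mathcal T$ on the span of $\{x^{[\alpha]}:\alpha\leq\mu\}$ preserves volume polynomials if its \emph{symbol} $\sum_{\alpha\leq\mu}\mathcal T(x^{[\alpha]})u^{[\mu-\alpha]}$ is a volume polynomial.
\end{prop}

Letting $\mathcal T$ act trivially on further variables multiplies its symbol by a product of nonnegative linear forms, so the last statement applies to the extended operator too.

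Our first lemma supplies the subtraction in Theorem~\ref{thm:op}. Call a tuple $\sigma=(\sigma_1,\dots,\sigma_n)$ of functions on $\{0,\dots,N\}$ \emph{admissible} if
\[
\sigma_i(j)=a_{i1}\dotsb a_{ij}\quad\text{for some}\quad 0\leq a_{i1}\leq\dots\leq a_{iN}\leq1.
\]
Thus each $\sigma_i$ is nonincreasing and log-convex, with $\sigma_i(0)=1$. The proof blows up the points of a complete intersection, a familiar way to bound multi-point Seshadri constants.

\begin{lem}\label{lem:subtract}
Let $g(x_0,x_1,\dots,x_n)$ be a volume polynomial of degree $N\geq1$. Let $\mu$ be a measure on admissible tuples whose total mass is at most the coefficient of $x_0^{[N]}$ in $g$. Then
\[
g(\ell(x),x_1,\dots,x_n)-\sum_{|\alpha|=N}\Big(\int\prod_{i=1}^n\sigma_i(\alpha_i)\,d\mu(\sigma)\Big)x^{[\alpha]}
\]
is a volume polynomial.
\end{lem}

\begin{proof}
The conclusion is preserved by limits and by scaling $g$ and $\mu$ together. So we may assume that $g$ is the volume polynomial of ample $\QQ$-divisors $A,D_1,\dots,D_n$ on a variety $X$, and that
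\[
\mu=m^{-N}\sum_{z\in\Gamma}\delta_{\sigma^z},\qquad|\Gamma|\leq m^N(A^N),
\]
where $mA$ is very ample. We may also assume that the ratios $a^z_{ij}$ of each $\sigma^z$ are positive, rational, and strictly increasing in $j$. Let $q$ be a common denominator for them.

By Bertini's theorem, $N$ general members of $|mA|$ meet transversally in $m^N(A^N)$ smooth points of $X$. Identify $\Gamma$ with a subset of these points. At each $z\in\Gamma$, choose regular systems of parameters $t_{i1},\dots,t_{iN}$, for $1\leq i\leq n$, such that any $N$ of the $nN$ differentials are linearly independent. Let $I_i$ be the ideal sheaf that is trivial away from $\Gamma$ and is generated at $z$ by the powers $t_{ij}^{qa^z_{ij}}$, for $1\leq j\leq N$. Let $\pi\colon Y\to X$ be the blowup of $I_1\dotsb I_n$, and write $I_i\mathcal O_Y=\mathcal O_Y(-E_i)$.

We claim that $qm\,\pi^*A-E_i$ is nef. It has nonnegative degree on curves contracted by $\pi$, since $\mathcal O_Y(-E_i)$ is relatively globally generated. Any other curve is the strict transform $\widetilde C$ of a curve $C\subseteq X$. Along each branch of $C$ at $z$, the order of $I_i$ is at most $q$ times the order of the maximal ideal. One of our $N$ members of $|mA|$ does not contain $C$, so
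\[
E_i\cdot\widetilde C\leq q\sum_{z\in\Gamma}\operatorname{mult}_zC\leq qm\,(A\cdot C).
\]
This proves the claim. Hence the divisors $D_i'=\pi^*(A+D_i)-E_i/(qm)$ are nef, and
\[
\prod_i(D_i')^{\alpha_i}=\prod_i(A+D_i)^{\alpha_i}-(qm)^{-N}\sum_{z\in\Gamma}e_z(\alpha).
\]
Here $e_z(\alpha)$ is the mixed multiplicity at $z$ of the ideals $I_i$, taken $\alpha_i$ times each \cite[Section~1.6.B]{Laz04}. It is the colength of the ideal generated by $\alpha_i$ general linear combinations of the generators of $I_i$, for all $i$ \cite{Tei73,Ree84}. After row reduction, the combinations for $I_i$ have the same initial forms as $t_{ij}^{qa^z_{ij}}$ for $j\leq\alpha_i$. These initial forms are powers of $N$ independent linear forms, so the colength is the product of their degrees. Thus $e_z(\alpha)=q^N\prod_i\sigma^z_i(\alpha_i)$, and the $D_i'$ realize the stated polynomial.
\end{proof}

The second lemma converts an auxiliary variable into a raising operator.

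\begin{lem}\label{lem:merge}
Let $1\leq b\leq M$. The operator in two variables $x,y$ defined by
\[
x^{[a]}\longmapsto x^{[a]},\qquad y\,x^{[a]}\longmapsto\min(a+1,b)\,x^{[a+1]}\qquad(0\leq a<M)
\]
has a volume polynomial as its symbol.
\end{lem}

\begin{proof}
The symbol is
\[
\sum_{a=0}^{M-1}x^{[a]}u^{[M-1-a]}v+\sum_{a=0}^M\min(a,b)\,x^{[a]}u^{[M-a]}.
\]
On $\PP^{M-1}\times\PP^1$, with coordinates $z_1,\dots,z_M$ and $t_0,t_1$, consider the linear system spanned by $t_0z_j$ for $j\leq b$ and $t_1z_j$ for $j\leq M$. Let $Y$ be the closure of the graph of the rational map that it defines. Let $D$, $H$, and $F$ be the pullbacks to $Y$ of the hyperplane classes of the target, of $\PP^{M-1}$, and of $\PP^1$.

We have $F^2=0$ and $H^M=0$. On a general fiber over $\PP^1$ we have $D=H$, so $FD^aH^{M-1-a}=1$. For $a\geq1$, the class $H^{M-a}$ is represented by the closure of the graph over $\PP^{a-1}\times\PP^1$, where $\PP^{a-1}$ is a general linear subspace. The forms $z_1,\dots,z_b$ span a space of dimension $c=\min(a,b)$ on $\PP^{a-1}$. The restricted linear system is therefore the tautological one on the scroll $\PP(\mathcal O_{\PP^1}(1)^{c}\oplus\mathcal O_{\PP^1}^{a-c})$, which is base point free with top self-intersection $c$. So $D^aH^{M-a}=\min(a,b)$, and the symbol is the volume polynomial of $D,H,F$.
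\end{proof}

Raising operators need not commute. We symmetrize them by a limit as in the Lie--Trotter product formula.

\begin{proof}[Proof of Theorem~\ref{thm:op}]
Let $f$ be a volume polynomial of degree $N$, and put $M=N+k+1$. For $c=(i,b)$ with $1\leq i\leq n$ and $1\leq b\leq M$, let $R_c$ be the raising operator whose $i$-th rate is $\min(\cdot,b)$ and whose other rates are zero. The functions $\min(\cdot,b)$ form a basis of the functions on $\{0,\dots,M\}$ vanishing at $0$. Such a function is nondecreasing and concave exactly when its coordinates in this basis are nonnegative. Hence, in the degrees that concern us,
\[
R_{\rho^0}=\sum_c\lambda_cR_c\qquad\text{and}\qquad R_\rho=\sum_cm_c\lambda_cR_c,
\]
with constants $\lambda_c\geq0$ and random variables $m_c\in[0,1]$. Apply Lemma~\ref{lem:subtract} to $x_0^{[k]}$ and the sequences $\sigma_c(j)=m_c^j$, and rescale the variables. We find that
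\[
h(y)=\Big(\sum_c\lambda_cy_c\Big)^k-\EE\Big[\Big(\sum_cm_c\lambda_cy_c\Big)^k\Big]
\]
is a volume polynomial.

Substitute $y_c=(y_{c,1}+\dots+y_{c,J})/J$ in $h$, take the multi-affine part, and multiply by $f(x)$. Then remove the variables $y_{c,j}$ one at a time, in order of increasing $j$. To remove $y_{c,j}$ with $c=(i,b)$, apply the operator of Lemma~\ref{lem:merge} to the pair $x_i,y_{c,j}$. The result $f_J$ is a volume polynomial by Proposition~\ref{prop:known}.

This process sends $y_{c_1,j_1}\dotsb y_{c_k,j_k}f$, with $j_1<\dots<j_k$, to $R_{c_k}\dotsb R_{c_1}f$. The monomials with a repeated index $j$ contribute $O(1/J)$ in total. So a power $(\sum_c\kappa_cy_c)^k$ contributes
\[
\frac{k!}{J^k}\binom Jk\Big(\sum_c\kappa_cR_c\Big)^kf+O(1/J),
\]
uniformly for bounded $\kappa$. It follows that $f_J\to R_{\rho^0}^kf-\EE[R_\rho^kf]$ as $J\to\infty$.
\end{proof}

\section{Two approximation lemmas}\label{sec:approx}

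Let $\|\cdot\|$ denote the norm of $C^{4n}(\Delta)$. We identify a form of known degree with its restriction to $\Delta$. We first find volume polynomials near the constant function $1$ in almost any concave direction. The construction uses the mixed integrals of \cite{PS08}.

\begin{lem}\label{lem:dense}
Every concave $\varphi\in C^{4n}(\Delta)$ is a $\|\cdot\|$-limit of polynomials $p$ with the following property: for some $k$ and all small $T\geq0$, the function $1+Tp$ on $\Delta$ is a volume polynomial of degree $k$.
\end{lem}

\begin{proof}
Let $Q\subset\RR^{k-1}$ be a convex body of volume $1$, and let $u_1,\dots,u_n$ be bounded upper semicontinuous concave functions on $Q$. For $s\in\Delta$, set
\[
u_s(q)=\max\Big\{\sum_is_iu_i(q_i):q_i\in Q,\ \sum_is_iq_i=q\Big\}\qquad\text{and}\qquad p(s)=\int_Qu_s(q)\,dq.
\]
For small $T\geq0$, the sets $P_i=\{(q,z):q\in Q,\ 0\leq z\leq1+Tu_i(q)\}$ are convex bodies, and $\vol(\sum_is_iP_i)=1+Tp(s)$. So $p$ is a polynomial with the required property. Let $\mathcal P$ be the set of all $p$ arising in this way. It is a convex cone, as one sees by using the functions $u_i(q)+u_i'(q')$ on $Q\times Q'$. It is closed under composition with affine maps $A\colon\Delta\to\Delta$, as one sees by using the functions $u_{A(\be_i)}$.

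We first show that $\varphi$ is a uniform limit of elements of $\mathcal P$. Since $\varphi$ is concave and Lipschitz, it extends to a finite concave function on $\RR^n$. Let $Q=[-\frac12,\frac12]^{J\times n}$. For $q=(q_{jl})\in Q$, define vectors $\pi(q),r(q)\in\RR^n$ by
\[
\pi(q)_l=\frac8J\sum_{j=1}^Jq_{jl},\qquad r(q)_l=\frac8J\sum_{j=1}^J\Big(\frac12-|q_{jl}|\Big),
\]
and take $u_i(q)=\varphi(\be_i+\pi(q))$. Concavity gives $u_s(q)\leq\varphi(s+\pi(q))$. If $r(q)_l\geq1$ for all $l$, then the points $q_i$ given by
\[
(q_i)_{jl}=q_{jl}+\frac{(s-\be_i)_l}{r(q)_l}\Big(\frac12-|q_{jl}|\Big)
\]
lie in $Q$ and satisfy $\sum_is_iq_i=q$ and $\be_i+\pi(q_i)=s+\pi(q)$. In that case $u_s(q)=\varphi(s+\pi(q))$. For $q$ uniformly distributed in $Q$, the law of large numbers gives $\pi(q)\to0$ and $r(q)\to2\cdot\one$ in probability as $J\to\infty$. The functions $u_s$ are bounded independently of $J$ and $s$, so $p\to\varphi$ uniformly on $\Delta$.

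To improve the convergence, fix a smooth probability density $\chi$ compactly supported in the relative interior of $\Delta$. For $0<\lambda<1$, put
\[
(M_\lambda p)(s)=\int_\Delta p\big((1-\lambda)s+\lambda y\big)\chi(y)\,dy.
\]
The operator $M_\lambda$ is continuous from $C^0(\Delta)$ to $C^{4n}(\Delta)$. It preserves $\mathcal P$, because an average of elements of a convex set in a finite-dimensional space lies in that set. So $M_\lambda\varphi$ is a $\|\cdot\|$-limit of elements of $\mathcal P$. Finally, $\|M_\lambda\varphi-\varphi\|\to0$ as $\lambda\to0$.
\end{proof}

Next we express a small error as an average of products of functions of one variable. Let $\xi_1,\dots,\xi_n$ and $\theta_1,\dots,\theta_n$ be independent random variables. Each $\xi_i$ takes the value $j\in\ZZ$ with probability proportional to $(1+j^2)^{-1}$, and each $\theta_i$ is uniform on $[0,2\pi]$. Define random functions
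\[
w_i(t)=\frac{\cos(\xi_it+\theta_i)}{1+\xi_i^2}.
\]
We have $|w_i|,|w_i'|,|w_i''|\leq1$ and $\EE[w_i(t)]=0$. The law of $w_i$ is invariant under translation of $t$.

\begin{lem}\label{lem:waves}
There is $\eta>0$, depending only on $n$, with the following property. For every $\psi$ with $\|\psi\|\leq\eta$, there is a random variable $\omega$ with $|\omega|\leq1$ such that
\begin{enumerate}[label=(\roman*)]
\item $\EE[\omega\,w_1(s_1)\dotsb w_n(s_n)]=\psi(s)$ for all $s\in\Delta$, and
\item $\EE[\omega Z]=0$ whenever $Z$ is a bounded function of $\xi$ and of all but one of the $\theta_i$.
\end{enumerate}
In particular, $1+\omega$ is a probability density.
\end{lem}

\begin{proof}
Extend $\psi$ to a function on $\RR^n$ that is $2\pi$-periodic in each variable and has $C^{4n}$ norm $O(\|\psi\|)$. Applying $\prod_i(1-\partial_i^2)^2$ shows that its Fourier coefficients satisfy
\[
|\widehat\psi(j)|=O\Big(\|\psi\|\prod_i(1+j_i^2)^{-2}\Big).
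\]
So for small $\eta$, the numbers $\kappa_j=2^n\widehat\psi(j)\prod_i(1+j_i^2)/\Pr(\xi=j)$ have absolute value at most $1$. Set $\omega=\operatorname{Re}\big(\kappa_\xi e^{-\mathrm i(\theta_1+\dots+\theta_n)}\big)$. Averaging over the missing $\theta_i$ gives (ii). The average of $e^{-\mathrm i\theta}\cos(jt+\theta)$ over $\theta$ is $e^{\mathrm ijt}/2$, so the left side of (i) is the Fourier series of $\psi$.
\end{proof}

\section{Prescribing the coefficients}\label{sec:main}

Fix $L>0$. Let $\mathcal F$ be the set of $\varphi\in C^{4n+1}(\Delta)$ of norm at most $L$ such that all eigenvalues of $-\nabla^2\varphi$ are at least $1/L$. By the Arzel\`a--Ascoli theorem, $\mathcal F$ is precompact for $\|\cdot\|$. All constants in this section are uniform over $\mathcal F$. We begin with small values of $T$.

\begin{prop}\label{prop:start}
There are $\tau>0$ and $N_0$ such that $f_{\varphi,N,T}$ is a volume polynomial for all $\varphi\in\mathcal F$, $N\geq N_0$, and $0\leq T\leq\tau$.
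\end{prop}

\begin{proof}
Let $v(t)=25+(2-t)^2$ and $V(s)=\prod_iv(s_i)$. On $[0,1]$, the function $v+w_i$ takes values in $[25,30]$, its derivative lies in $[-5,-1]$, and its second derivative is at least $1$. So it is decreasing and log-convex, and the sequences
\[
\sigma_i(j)=\frac{(v+w_i)(j/N)}{(v+w_i)(0)}
\]
form an admissible tuple.

Choose $\delta>0$ such that $\varphi+\delta V$ is concave for all $\varphi\in\mathcal F$. Choose a polynomial $p$ as in Lemma~\ref{lem:dense} and a small $\kappa>0$ such that $\widetilde p(s)=p((1-\kappa)s+\kappa\be_1)$ satisfies
\[
\|\widetilde p-\varphi-\delta V\|<\delta\eta/2.
\]
By precompactness, finitely many pairs $(p,\kappa)$ serve all of $\mathcal F$, so we may treat the pair as fixed. For small $T$, let $G_T$ be the volume polynomial of degree $k$ that equals $1+Tp$ on $\Delta$, and put
\[
g(x_0,x)=\frac1{N!}\,x_0^{N-k}\,G_T\big((1-\kappa)x+\kappa x_0\be_1\big).
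\]
This is a volume polynomial, and its coefficient of $x_0^{[N]}$ is $\kappa^k(1+Tp(\be_1))\geq\kappa^k/2$ for small $T$. By \eqref{eq:bern}, the coefficients of $g(\ell(x),x)$ are $1+T\widetilde p^{\,(N)}(\alpha/N)$.

For $T>0$, define $\psi$ by
\[
1+T\widetilde p^{\,(N)}-e^{T\varphi}=T\delta\,(V+\psi).
\]
Since $\|e^{T\varphi}-1-T\varphi\|=O(T^2)$ and $\widetilde p^{\,(N)}\to\widetilde p$, we have $\|\psi\|\leq\eta$ when $T$ is small and $N$ is large. With $\omega$ as in Lemma~\ref{lem:waves}, expanding the product gives
\[
V(s)+\psi(s)=\EE\Big[(1+\omega)\prod_i(v+w_i)(s_i)\Big].
\]
Thus $g(\ell(x),x)-f_{\varphi,N,T}$ has the form subtracted in Lemma~\ref{lem:subtract}, for a measure of mass at most $30^nT\delta$. This is at most $\kappa^k/2$ for small $T$, and that lemma applies. The case $T=0$ is the volume polynomial $\ell^N/N!$.
\end{proof}

Lemma~\ref{lem:subtract} can only subtract quantities bounded by the smallest coefficient, so this argument does not reach exponentially varying coefficients. Theorem~\ref{thm:op} has no such restriction.

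\begin{prop}\label{prop:step}
For every $\tau>0$, there are $\epsilon>0$ and $N_0$ with the following property. If $\varphi\in\mathcal F$, $N\geq N_0$, $0\leq T\leq\epsilon N$, and $f_{\varphi,N,T}$ is a volume polynomial, then so is $f_{\varphi,N,T+\tau}$.
\end{prop}

\begin{proof}
Write $f=f_{\varphi,N,T}$ and $F=e^{\tau\varphi}$. Extend each $\varphi\in\mathcal F$ to the affine span of $\Delta$ with uniformly bounded $C^{4n+1}$ norm. We will find a volume polynomial $G$, an operator $\mathcal S$ as in Theorem~\ref{thm:op}, and an exponent $\beta$ such that $\partial^\beta\mathcal S(Gf)$ is a positive multiple of $f_{\varphi,N,T+\tau}$.

\smallskip
\emph{The choice of $G$ and $\beta$.} For $0<\delta<1/8$, let $v(t)=1+\delta(6t-t^2)$. The functions $v\pm\delta w_i$ are positive, increasing, and concave on $[-1,2]$. Put
\[
B(s)=\Big(\sum_i2v(s_i)\Big)^n-\EE\Big[\Big(\sum_i(v+\delta w_i)(s_i)\Big)^n\Big].
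\]
The moments of $w_i(t)$ do not depend on $t$, so $B$ is a polynomial of degree at most $2n$. It tends to the positive constant $(2^n-1)n^n$ as $\delta\to0$. Fix $\delta$ so small that $B>0$ on $\Delta$ and $\log(F/B)$ is concave for all $\varphi\in\mathcal F$.

Approximate $\log(F/B)$ by a polynomial $p$ as in Lemma~\ref{lem:dense}, and let $G=(1+p/J)^J$ for large $J$. Then $G$ is a volume polynomial, it is positive on $\Delta$, and we can arrange that
\begin{equation}\label{eq:G}
\|B-F/G\|<n!\,\delta^n\eta/2.
\end{equation}
By precompactness, finitely many $G$ serve all of $\mathcal F$, so we may treat $G$ as fixed. Write $G=\sum_\nu g_\nu x^\nu$ as a form of degree $k$. After multiplying by a power of $\ell$, we may assume $k\geq n^2$. Choose $\beta\in\ZZ^n$ with $\beta\geq n\one$ and $|\beta|=k+n$, and assume $N\geq k+n$.

\smallskip
\emph{The coefficients of $Gf$.} Let $|\alpha|=N$ and $s=\alpha/N$. For $\gamma\in\ZZ^n_{\geq0}$ with $|\gamma|=k$, we have
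\begin{equation}\label{eq:Gf}
(Gf)_{\alpha+\gamma}=N^ke^{T\varphi(s)}G_\gamma(s),
\end{equation}
where
\[
G_\gamma(s):=\sum_{|\nu|=k}g_\nu\,\frac{(Ns+\gamma)_\nu}{N^k}\,\exp\Big(T\varphi\big(s+\tfrac{\gamma-\nu}N\big)-T\varphi(s)\Big).
\]
Indeed, the terms with $\nu\not\leq\alpha+\gamma$ vanish because of the falling factorial. We regard $G_\gamma$ as a function on all of $\Delta$. The exponents have norm $O(T/N)$, since $\varphi$ has $4n+1$ bounded derivatives. Hence $\|G_\gamma-G\|\to0$ as $N\to\infty$ and $T/N\to0$.

\smallskip
\emph{The operator $\mathcal S$.} For $1\leq a\leq2N$, set
\[
\rho^0_i(a)=2v\Big(\frac{a-\beta_i}N\Big),\qquad\rho_i(a)=(v+\delta w_i)\Big(\frac{a-\beta_i}N\Big).
\]
Extend both by $0$ at $a=0$, and make them constant for $a\geq2N$. Then $\rho^0$, $\rho$, and $\rho^0-\rho$ are tuples of rates. Let $\psi$ be a function with $\|\psi\|\leq\eta$, to be chosen below, and let $\omega$ be given by Lemma~\ref{lem:waves}. Theorem~\ref{thm:op}, for the law with density $1+\omega$, shows that
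\[
\mathcal S=R_{\rho^0}^n-\EE\big[(1+\omega)R_\rho^n\big]
\]
preserves volume polynomials.

The $n$ summands of a raising operator involve different variables and commute. Since $\beta\geq n\one$, any form $h$ of degree $N+k$ satisfies
\[
(R_\rho^nh)_{\alpha+\beta}=\sum_{|\nu|=n}\frac{n!}{\nu!}\prod_{i=1}^n\prod_{j=0}^{\nu_i-1}(v+\delta w_i)\big(s_i-\tfrac jN\big)\cdot h_{\alpha+\beta-\nu}.
\]
Multiply by $\omega$ and take the expectation. By Lemma~\ref{lem:waves}(ii), only the terms involving every $w_i$ survive, which forces $\nu=\one$. Part (i) of that lemma then gives
\begin{equation}\label{eq:S}
(\mathcal Sh)_{\alpha+\beta}=\sum_{|\nu|=n}B_\nu(s)\,h_{\alpha+\beta-\nu}-n!\,\delta^n\,\psi(s)\,h_{\alpha+\beta-\one},
\end{equation}
where
\[
B_\nu(s)=\frac{n!}{\nu!}\bigg(\prod_{i=1}^n\prod_{j=0}^{\nu_i-1}2v\big(s_i-\tfrac jN\big)-\EE\prod_{i=1}^n\prod_{j=0}^{\nu_i-1}(v+\delta w_i)\big(s_i-\tfrac jN\big)\bigg)
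\]
does not depend on $\psi$. By translation invariance, the expectation of a product of factors $w_i(s_i-j/N)$ does not depend on $s$. By dominated convergence, it converges as $N\to\infty$ to the same expectation with the shifts removed. So the $B_\nu$ are polynomials of degree at most $2n$ that converge as $N\to\infty$, and $\sum_\nu B_\nu\to B$.

\smallskip
\emph{The choice of $\psi$.} Define
\[
\psi=\frac{\sum_{|\nu|=n}B_\nu G_{\beta-\nu}-F}{n!\,\delta^n\,G_{\beta-\one}}.
\]
As $N\to\infty$ and $T/N\to0$, this converges to $(B-F/G)/(n!\,\delta^n)$ in $\|\cdot\|$, uniformly in $\varphi$. By \eqref{eq:G}, there are $\epsilon$ and $N_0$ such that $\|\psi\|\leq\eta$ whenever $N\geq N_0$ and $T\leq\epsilon N$. For this $\psi$, equations \eqref{eq:Gf} and \eqref{eq:S} give
\[
\big(\partial^\beta\mathcal S(Gf)\big)_\alpha=\big(\mathcal S(Gf)\big)_{\alpha+\beta}=N^ke^{T\varphi(s)}F(s)\quad\text{for all $|\alpha|=N$}.
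\]
So $N^kf_{\varphi,N,T+\tau}=\partial^\beta\mathcal S(Gf)$, which is a volume polynomial by Proposition~\ref{prop:known} and Theorem~\ref{thm:op}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $L$ with $\varphi\in\mathcal F$. Take $\tau$ from Proposition~\ref{prop:start}, take $\epsilon$ from Proposition~\ref{prop:step} for this $\tau$, and let $N_0$ serve both. Write $T=T_0+j\tau$ with $0\leq T_0<\tau$ and $j\in\ZZ_{\geq0}$. Start from $f_{\varphi,N,T_0}$ and apply Proposition~\ref{prop:step} $j$ times.
\end{proof}

\begin{rem}
The operator $\mathcal S$ uses up an amount of concavity of order $\delta$, and it corrects errors of order $\delta^n$. The constants in Proposition~\ref{prop:step} therefore deteriorate as $\tau\to0$. This is why the separate Proposition~\ref{prop:start} is needed to cover all small $T$, and hence all exponents $0\leq q\leq1$.
\end{rem}

\section{The range of $T$}\label{sec:range}

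The obstruction for large $T$ is the reverse Khovanskii--Teissier inequality \cite{LX17}, which holds over any algebraically closed field by \cite[Theorem~3.5]{JL23}. For nef divisors $D_1,D_2,D_3$ on a projective variety of dimension $2m$, it states that
\[
(D_1^{2m})(D_2^mD_3^m)\leq\binom{2m}m(D_1^mD_2^m)(D_1^mD_3^m).
\]
Let $f=\sum_\alpha c_\alpha x^{[\alpha]}$ be a volume polynomial of degree $N$. Applying the inequality to $\partial^\beta f$, with $|\beta|=N-2m$, gives
\begin{equation}\label{eq:rkt}
c_{\beta+2m\be_i}\,c_{\beta+m\be_j+m\be_k}\leq4^m\,c_{\beta+m\be_i+m\be_j}\,c_{\beta+m\be_i+m\be_k}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For (i), the support of $f_{\varphi,N,T}$ consists of all $\alpha$ with $|\alpha|=N$. By \cite[Theorem~2.25]{BH20}, it suffices to show that for each $|\beta|=N-2$, the matrix with entries $\exp(T\varphi((\beta+\be_i+\be_j)/N))$ has at most one positive eigenvalue. Extend $\varphi$ to a $C^3$ function on $\RR^n$, and put $s=\beta/N$ and $\kappa=T/N^2$. After rescaling rows and columns symmetrically, the entries become $\exp(\kappa H_{ij})$, where
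\[
H_{ij}=N^2\Big(\varphi\big(s+\tfrac{\be_i+\be_j}N\big)-\varphi\big(s+\tfrac{\be_i}N\big)-\varphi\big(s+\tfrac{\be_j}N\big)+\varphi(s)\Big)=\partial_i\partial_j\varphi(s)+O(1/N).
\]
For large $N$, the form $H$ is uniformly negative definite on the hyperplane $\one^\perp$. On that hyperplane, the rescaled matrix equals $\kappa H+O(\kappa^2)$, which is negative semidefinite for small $\kappa$. This proves (i).

For (ii), put $u=\be_j-\be_i$ and $v=\be_k-\be_i$. By continuity, we may assume that $s$ is in the relative interior of $\Delta$ and that $\nabla^2\varphi(u,v)\geq h>0$ near $s$. Let $\alpha$ be a nearest lattice point to $Ns$ with $|\alpha|=N$, and let $m=\lfloor\lambda N\rfloor$ for a small fixed $\lambda>0$. For large $N$, we have $\beta=\alpha-2m\be_i\geq0$ and
\[
\varphi\big(\tfrac\alpha N\big)+\varphi\big(\tfrac{\alpha+mu+mv}N\big)-\varphi\big(\tfrac{\alpha+mu}N\big)-\varphi\big(\tfrac{\alpha+mv}N\big)\geq\frac{hm^2}{N^2}\geq\frac{h\lambda^2}2.
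\]
There is nothing to prove if some coefficient vanishes. Otherwise, by \eqref{eq:rkt}, the same alternating sum of logarithms of coefficients is at most $m\log4$. So at one of the four points, the logarithm of the coefficient differs from $T\varphi$ by at least $h\lambda^2T/8-N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
A continuous concave function on $\Delta$ is a uniform limit of smooth strongly concave functions $\varphi_j$. For each $j$, Theorem~\ref{thm:main} shows that $f_{\varphi_j,N,T_N}$ is a volume polynomial for all large $N$. Letting $j$ grow slowly with $N$ gives the required polynomials.

Conversely, let $f_N=\sum_\alpha c_\alpha x^{[\alpha]}$ be as in the statement. For $s\in\Delta$, let $\alpha$ be multinomially distributed with parameters $N$ and $s$, so that $N!\,f_N(s)=\EE[c_\alpha]$. Put $Z=T_N^{-1}\log c_\alpha-\varphi(s)$. Then $|Z|\leq M$ for a constant $M$ and all large $N$. For each $\lambda>0$, there is $b>0$ such that $\Pr(|Z|>\lambda)\leq e^{-bN}$ for large $N$, by Hoeffding's inequality. Hence
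\[
\EE[Z]\leq T_N^{-1}\log\EE\big[e^{T_NZ}\big]\leq\lambda+Me^{MT_N-bN}.
\]
Since $\EE[Z]\to0$ and $T_N/N\to0$, we conclude that $T_N^{-1}\log(N!\,f_N)\to\varphi$ pointwise on $\Delta$. Volume polynomials are Lorentzian and hence log-concave \cite[Theorem~2.30]{BH20}, so $\varphi$ is concave.

Finally, suppose that $n\geq3$ and that $T_N/N$ is bounded below along a subsequence. Let $\varphi(s)=-(s_2-s_3)^2-\frac12\sum_is_i^2$. Then $\nabla^2\varphi(\be_2-\be_1,\be_3-\be_1)=1$. By Proposition~\ref{prop:sharp}(ii), a sufficiently large multiple of $\varphi$ is a concave function that is not such a limit.
\end{proof}

Taking $T=\epsilon N^2$ in Proposition~\ref{prop:sharp} shows that the gap between the two classes is superexponential. For some $b>0$ and all large $N$, there is a ternary Lorentzian polynomial of degree $N$ that no volume polynomial approximates coefficientwise within a factor $e^{bN^2}$.

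The obstruction in Proposition~\ref{prop:sharp}(ii) disappears when the relevant entries of the Hessian are negative, and our method does not decide what happens then.

\begin{ques}
Let $n=3$, and let $\varphi$ be smooth with $\nabla^2\varphi(\be_j-\be_i,\be_k-\be_i)<0$ on $\Delta$ for all distinct $i,j,k$. For large $N$, is $f_{\varphi,N,T}$ a volume polynomial for every $T\geq0$?
\end{ques}

Lemma~\ref{lem:dense} uses only convex bodies, but Lemma~\ref{lem:subtract} and the symbol theorem leave the class of toric varieties. Shephard's theorem for $n=2$ suggests the following.

\begin{ques}
In the range of Theorem~\ref{thm:main}, are the numbers $\exp(T\varphi(\alpha/N))$ the mixed volumes of $n$ convex bodies in $\RR^N$?
\end{ques}

\end{document}
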